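\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{prb}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sL}{\mathcal{L}}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mult}{mult}
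\DeclareMathOperator{\pr}{pr}

\title[Elliptically chain connected manifolds]{Elliptically chain connected manifolds\\ and their birational models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \emph{Mathematics Subject Classification}: 14E05, 14E30, 14H10, 14M22.\newline
\indent \emph{Keywords}: elliptically chain connected varieties, Kodaira dimension, almost holomorphic maps, rationally connected varieties.}

\begin{document}

\begin{abstract}
We show that an elliptically chain connected projective manifold of dimension $n\geq2$ which is not uniruled is birationally a $K$-trivial fibration over a rationally connected manifold of dimension at most $n-2$. Conversely, every rationally connected manifold of dimension at most $n-2$ is the canonical model of an elliptically chain connected $n$-fold. Hence the Kodaira dimension can be positive and elliptic chain connectedness is not a birational property. This answers two questions of Lazi\'c and Peternell. We also determine which non-uniruled birational classes contain an elliptically chain connected manifold. The main tool is an extension theorem: any smooth projective model of a divisor embeds in a smooth projective model of the ambient variety.
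\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about two questions on complex projective manifolds which are connected by chains of elliptic curves: what is their structure, and how does the property depend on the birational model?

Following Lazi\'c and Peternell \cite{LP18}, call a projective manifold $X$ \emph{elliptically chain connected} if it carries an irreducible covering family of elliptic curves such that two very general points are joined by a chain of members of the family, degenerate members included. If the general member is only required to be birational to an abelian variety, then $X$ is \emph{torically chain connected}.

When a single elliptic curve suffices to join two general points, Gounelas \cite[Theorem 6.2]{Gou16} proved that $X$ is rationally connected or is a rationally connected fibration over an elliptic curve. Much less was known for chains. Such a manifold is special in the sense of Campana \cite{Cam04}, see \cite[Proposition 7.3]{LP18}. Moreover, $\kappa(X)=0$ if $K_X$ is semiample, or if a minimal model of $X$ can be reached without flips \cite[Theorem 5.4 and Remark 5.6]{LP18}. Lazi\'c and Peternell expected that $\kappa(X)\leq0$ always holds, and they asked whether the property is birationally invariant \cite[Problems 7.4 and 7.1]{LP18}.

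Both answers turn out to be negative in every dimension $n\geq3$. What is true in general is the following structure theorem, proved in Section \ref{sec:structure}.

\begin{thmA}\label{thm:A}
Let $X$ be a torically chain connected projective manifold of dimension $n\geq2$ which is not uniruled. Then there are a projective manifold $X'$ birational to $X$ and a fibration $\varphi\colon X'\to W$ such that:
\begin{enumerate}
\item[(i)] $W$ is a rationally connected manifold with $\dim W\leq n-2$;
\item[(ii)] a very general fibre of $\varphi$ is birational to a terminal variety with torsion canonical class;
\item[(iii)] all pluricanonical maps of $X'$ factor through $\varphi$.
\end{enumerate}
In particular, $\kappa(X)\leq n-2$.
\end{thmA}

There is no further restriction on $W$, as we show in Section \ref{sec:examples}. By the canonical model of $X$ we mean $\Proj\bigoplus_m H^0(X,mK_X)$.

\begin{thmA}\label{thm:B}
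Let $W$ be a rationally connected projective manifold and let $n\geq\dim W+2$. Then there is an elliptically chain connected projective manifold $X$ of dimension $n$ whose canonical model is isomorphic to $W$. If $\dim W>0$, then $X$ is birational to a projective manifold which is not torically chain connected.
\end{thmA}

Thus for $n\geq2$ the Kodaira dimensions of elliptically, or torically, chain connected $n$-folds are exactly $-\infty,0,1,\dots,n-2$.

Problem 7.4 of \cite{LP18} asks more generally whether Campana's bound $\kappa(X,\sL)\leq p-1$ for invertible subsheaves $\sL\subseteq\Omega^p_X$ can be improved to $\kappa(X,\sL)\leq0$. For $2\leq p<n$ it cannot be improved at all.

\begin{thmA}\label{thm:C}
Let $X$ be a torically chain connected projective manifold and let $\sL\subseteq\Omega_X^p$ be an invertible subsheaf. Then the image of the map given by any nonempty linear system $|\sL^{\otimes m}|$, $m>0$, is rationally connected. For all $2\leq p\leq n-1$ there are elliptically chain connected examples of dimension $n$ with $\kappa(X,\sL)=p-1$.
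\end{thmA}

\medskip

The examples come from a birational criterion which applies to arbitrary covering families. Given such a family $\sC$, the rational functions which are constant on its general member define a fibration $X\dashrightarrow W$, the \emph{generic quotient}. In Section \ref{sec:criterion} we prove:

\begin{thmA}\label{thm:D}
Let $X$ be a projective manifold with a covering family $\sC$ whose generic quotient has fibres of dimension at least $2$. The following are equivalent:
\begin{enumerate}
\item[(i)] some projective manifold birational to $X$ is chain connected by the strict transform of $\sC$;
\item[(ii)] two very general points of $X$ are joined by a chain consisting of members of $\sC$ and of rational curves.
\end{enumerate}
\end{thmA}

For a family of elliptic curves on a non-uniruled manifold of dimension at least $2$, the assumption on the fibres is necessary for (i), see Lemma \ref{lem:elliptic}. So Theorem \ref{thm:D} describes all non-uniruled birational classes which contain an elliptically chain connected manifold.

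The rational curves in (ii) need not be related to $\sC$, and they need not move. To make use of them we blow them up, and then replace the exceptional divisor by another birational model of it, on which formerly disjoint fibres meet. The next result, proved in Section \ref{sec:extension}, allows us to do this while the ambient variety stays smooth and projective.

\begin{thmA}\label{thm:E}
Let $E_1,\dots,E_r$ be distinct prime divisors on a projective manifold $X$, and let $E_j\dashrightarrow D_j$ be birational maps to projective manifolds. Then there is a projective manifold $X'$ containing $D_1,\dots,D_r$ as disjoint divisors, together with a birational map $X\dashrightarrow X'$ which induces the given maps $E_j\dashrightarrow D_j$.
\end{thmA}

Let us indicate what we owe to earlier work. That flips might destroy chain connectedness was pointed out in \cite[Remark 5.5]{LP18}, and a connecting family whose class lies on the boundary of the movable cone appears in \cite[Example 8.8]{BDPP13}. Generic quotients are treated in \cite[Section IV.4]{Kol96} and \cite{Leh15}. Part (ii) of Theorem \ref{thm:A} is close to results on numerical triviality in \cite{BDPP13,Leh15}; we give a direct proof by a standard multiplicity estimate along chains of curves. The substitution used in the proof of Theorem \ref{thm:E} is, chart by chart, an affine modification in the sense of \cite{KZ99}.

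Some questions which remain open are collected in the last section.

\section{Preliminaries}\label{sec:prelim}

\begin{nt}
Let $X$ be a projective manifold with function field $K$. A \emph{model} of $X$, or of $K$, is a projective \emph{manifold} whose function field is identified with $K$. All subfields of $K$ are assumed to contain $\C$. A subfield $L\subseteq K$ is finitely generated, hence it is given by a dominant rational map $X\dashrightarrow Z$ to a model $Z$ of $L$.

A \emph{divisorial valuation} $v$ of $K$ is the order of vanishing along a prime divisor on some model. We denote its valuation ring, maximal ideal and residue field by $\OO_v$, $\mathfrak m_v$ and $\C(v)$. If $L\subseteq\OO_v$ is a subfield, then $L_v\subseteq\C(v)$ denotes its image.
\end{nt}

\begin{dfn}
A \emph{covering family} $\sC=(C_t)_{t\in T}$ of $X$ is given by an irreducible closed subvariety $T$ of the Chow variety of $X$, whose general point represents an irreducible reduced subvariety of positive dimension, and whose cycles cover $X$. The supports $C_t$ of these cycles are the \emph{members} of $\sC$. The family is \emph{of abelian type} if its general member is birational to an abelian variety. If moreover its members are curves, it is a \emph{family of elliptic curves}.

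The manifold $X$ is \emph{$\sC$-chain connected} if two very general points of $X$ are joined by a connected chain of members.
\end{dfn}

So $X$ is torically, respectively elliptically, chain connected if it is $\sC$-chain connected for a family of abelian type, respectively of elliptic curves. This agrees with \cite[Definition 4.3]{LP18}.

\begin{rem}\label{rem:members}
On any other model, the strict transforms of the general members of $\sC$ determine a covering family, which we again call $\sC$. Supports of cycles vary continuously, so the members of a family are precisely the Hausdorff limits of its general members. This has three consequences:
\begin{enumerate}
\item[(a)] all members are connected;
\item[(b)] a morphism $X\to Z$ which maps the general member to a point maps every member to a point;
\item[(c)] if $\pi\colon X'\to X$ is a morphism of models, then the members on $X$ are exactly the images of the members on $X'$.
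\end{enumerate}
\end{rem}

\begin{dfn}
Let $K^\sC\subseteq K$ be the field of rational functions which are constant on the general member of $\sC$. It does not depend on the model, and it is algebraically closed in $K$. The corresponding map $\varphi\colon X\dashrightarrow W$ to a model $W$ of $K^\sC$ is the \emph{generic quotient} of $\sC$.
\end{dfn}

A dominant rational map $f\colon X\dashrightarrow Z$ is \emph{almost holomorphic} if it restricts to a proper morphism $U\to V$ between dense open subsets of $X$ and $Z$. This depends only on $X$ and on $L=\C(Z)$, and we then say that \emph{$L$ is almost holomorphic on $X$}.

We use the two standard quotient theorems. The first is due to Campana \cite{Cam81}, see also \cite[Proposition 4.2]{LP18}. The second is its counterpart for open relations, see \cite[Section IV.4]{Kol96}; it is needed only for Theorem \ref{thm:A}(ii).

\begin{pro}\label{pro:quotients}
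Let $\sC=(C_t)_{t\in T}$ be a covering family of a projective manifold $X$.
\begin{enumerate}
\item[(i)] There is an almost holomorphic map $X\dashrightarrow Z$ such that two very general points of $X$ have the same image if and only if they are joined by a chain of members of $\sC$.
\item[(ii)] Assume that the generic quotient $\varphi$ is a morphism. Let $Y^\circ$ be a variety with a smooth morphism $p\colon Y^\circ\to X$ and a smooth morphism onto a dense open subset of $T$, whose fibres $Y_t^\circ$ are irreducible with $p(Y^\circ_t)$ dense in $C_t$. Then two general points of a general fibre of $\varphi$ are joined by a finite chain of sets $p(Y_t^\circ)$.
\end{enumerate}
\end{pro}

Chain connectedness can therefore be expressed in terms of fields.

\begin{lem}\label{lem:criterion}
A projective manifold $X$ is $\sC$-chain connected if and only if $\C$ is the only subfield of $K^\sC$ which is almost holomorphic on $X$.
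\end{lem}

\begin{proof}
The map in Proposition \ref{pro:quotients}(i) contracts the general member, so its field is an almost holomorphic subfield of $K^\sC$. If this field is $\C$, then $X$ is $\sC$-chain connected.

Conversely, let $\C\neq L\subseteq K^\sC$ be given by a map $f\colon X\dashrightarrow Z$ which restricts to a proper morphism $U\to V$. Choose a morphism of models $\pi\colon X'\to X$ such that $f'=f\circ\pi$ is a morphism. The set $\pi^{-1}(U)$ is dense in $f'^{-1}(V)$ and proper over $V$, hence $\pi^{-1}(U)=f'^{-1}(V)$. By Remark \ref{rem:members}, each member on $X$ is the image of a member on $X'$, and the latter lies in a fibre of $f'$. So a member which meets a fibre of $U\to V$ is contained in it. No chain can leave such a fibre, and $X$ is not $\sC$-chain connected.
\end{proof}

\begin{lem}\label{lem:fields}
Let $L,L'\subseteq K$ be subfields which are almost holomorphic on a model $X$. Then:
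\begin{enumerate}
\item[(i)] the compositum $LL'$ is almost holomorphic on $X$;
\item[(ii)] every algebraic extension of $L$ inside $K$ is almost holomorphic on $X$;
\item[(iii)] if $D\subseteq X$ is a smooth prime divisor with valuation $v$ and if $L\subseteq\OO_v$, then $L_v$ is almost holomorphic on $D$.
\end{enumerate}
\end{lem}

\begin{proof}
We claim that a subfield $M=\C(Z)$ is almost holomorphic on $X$ if and only if the following holds:
\begin{enumerate}
\item[$(*)$] if a valuation ring of $K$ contains $M$, then so does the local ring of its centre on $X$.
\end{enumerate}
Suppose that $U\to V$ is proper. By the valuative criterion, the centre of a valuation ring containing $M$ lies in the generic fibre of $U\to V$, which gives $(*)$. Conversely, assume $(*)$. Let $\Gamma\subseteq X\times Z$ be the graph and let $B\subseteq X$ be the indeterminacy locus. Each point of the generic fibre of $\Gamma\to Z$ is the centre of a valuation ring containing $M$, so by $(*)$ it does not lie over $B$. Hence $V=Z\setminus\pr_Z(\Gamma\cap\pr_X^{-1}(B))$ is a dense open set. Its preimage in $\Gamma$ is identified with an open subset of $X$ and is proper over $V$. This proves the claim.

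Let $\OO$ be a valuation ring containing $LL'$, with centre $x\in X$. By $(*)$ the ring generated by $L$ and $L'$ lies in $\OO_{X,x}$. Its nonzero elements are units of $\OO$, hence of $\OO_{X,x}$, so $LL'\subseteq\OO_{X,x}$. This shows (i). Part (ii) follows from $(*)$ because the local rings of $X$ are integrally closed. In (iii), the generic point of $D$ lies in the generic fibre of $U\to V$, so $D\cap U\to V$ is proper and dominant.
\end{proof}

Finally, we note that condition (ii) of Theorem \ref{thm:D} is birational; compare \cite[Remark 5.7]{LP18}.

\begin{lem}\label{lem:invariance}
Assume that two very general points of $X$ are joined by a chain of members of $\sC$ and of rational curves. Then the same holds on every model of $X$.
\end{lem}

\begin{proof}
By Remark \ref{rem:members}(c) the property descends along morphisms of models. Every model is dominated by a sequence of blowups of $X$ with smooth centres, so it remains to lift chains along one such blowup $\pi\colon X'\to X$. Members lift by Remark \ref{rem:members}(c). A rational curve lifts to its strict transform or, if it lies in the centre, to a section of a projective bundle over its normalisation. The fibres of $\pi$ are points or projective spaces, so consecutive lifts meet or can be joined by a line.
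\end{proof}

\section{Extending birational models of divisors}\label{sec:extension}

In this section we prove Theorem \ref{thm:E}, in the following equivalent form.

\begin{thm}\label{thm:extension}
Let $v_1,\dots,v_r$ be distinct divisorial valuations of a function field $K$, and let $D_j$ be a model of $\C(v_j)$ for each $j$. Then there is a model of $K$ on which the centres of the $v_j$ are disjoint divisors, isomorphic to the $D_j$ as models of $\C(v_j)$.
\end{thm}

\begin{proof}
Let $n$ be the transcendence degree of $K$. Embed the disjoint union $D=\coprod D_j$ in a projective space $\PS^M$ with coordinates $x_0,\dots,x_M$, so that $x_0$ does not vanish identically on any $D_j$.

\medskip

\emph{Step 1.}
We first construct an affine variety which has the required form at the generic points of $D$.

By the approximation theorem for valuations, there is $u\in K$ with $v_j(u)=1$ for all $j$, and there are nonzero $y_1,\dots,y_M\in\bigcap_j\OO_{v_j}$ such that the residue of $y_i$ in $\C(v_j)$ is $(x_i/x_0)|_{D_j}$. Set
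$$R=\C[y_1,\dots,y_M,u],\qquad\mathfrak p_j=R\cap\mathfrak m_{v_j}.$$
The prime $\mathfrak p_j$ defines the subvariety $D_j\cap\{x_0\neq0\}$ of $\{u=0\}$. So these primes are pairwise distinct and nonzero, and $\dim R/\mathfrak p_j=n-1$. It follows that $K$ is finite over the fraction field of $R$ and that each $\mathfrak p_j$ has height $1$. Hence only finitely many valuation rings of $K$ dominate one of the rings $R_{\mathfrak p_j}$, and they are discrete. Let $w_1,\dots,w_s$ be the corresponding valuations other than $v_1,\dots,v_r$.

By approximation, choose a nonzero $y_{M+1}\in\bigcap_j\mathfrak m_{v_j}$ with $w_l(y_{M+1})<0$ for all $l$. Multiplying a set of generators of $K$ by a power of $u$, we find further nonzero elements $y_{M+2},\dots,y_N\in\bigcap_j\mathfrak m_{v_j}$ such that
$$A=\C[y_1,\dots,y_N,u]$$
has fraction field $K$. Set $\mathfrak q_j=A\cap\mathfrak m_{v_j}$. A valuation ring dominating $A_{\mathfrak q_j}$ dominates $R_{\mathfrak p_j}$ and contains $y_{M+1}$, so it equals $\OO_{v_j}$. Thus $\OO_{v_j}$ is the integral closure of $A_{\mathfrak q_j}$, and in particular a finite module over it. The two rings have the same residue field, and $u\in\mathfrak q_j$ generates $\mathfrak m_{v_j}$. Nakayama's lemma gives
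\begin{equation}\label{eq:local}
A_{\mathfrak q_j}=\OO_{v_j}\quad\text{for all }j.
\end{equation}

\medskip

\emph{Step 2.}
Regard $D$ as a subvariety of $\PS^N$, contained in the linear subspace $x_{M+1}=\dots=x_N=0$. Let $F_1,\dots,F_m$ be homogeneous generators of its ideal, of degrees $d_1,\dots,d_m$. Put $y_0=1$ and $y=(y_0,\dots,y_N)$.

We have $F_i(y)\in\mathfrak m_{v_j}=uA_{\mathfrak q_j}$ for all $i$ and $j$ by \eqref{eq:local}. By prime avoidance there is $a\in A\setminus\bigcup_j\mathfrak q_j$ such that $aF_i(y)\in uA$ for all $i$. Changing $a$ by an element of $uA$, we may assume that $a=h(y)$ for a homogeneous polynomial $h\in\C[x_0,\dots,x_N]$. Then $h$ does not vanish identically on any $D_j$. Multiplying $h$ by a power of $x_0$, we may assume that its degree $e$ is large. We obtain relations
\begin{equation}\label{eq:relation}
h(y)\,F_i(y)=u\,G_i(y,u),
\end{equation}
where $G_i(x,u)$ is a polynomial which is homogeneous of degree $e+d_i$ in $x$.

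\medskip

\emph{Step 3.}
We now divide $u$ by $h$. For $0\leq\alpha\leq N$ set
$$u_\alpha=\frac{u\,y_\alpha^e}{h(y)},\qquad A_\alpha=\C\Big[\frac{y_0}{y_\alpha},\dots,\frac{y_N}{y_\alpha},u_\alpha\Big]\subseteq K.$$
Since $u_\alpha=(y_\alpha/y_\beta)^eu_\beta$, these elements define a $K$-valued point of the total space of $\OO_{\PS^N}(-e)$. Let $Y$ be the closure of its image. Then $Y$ is a quasi-projective variety whose part over $\{x_\alpha\neq0\}$ is $\Spec A_\alpha$. As $u=u_\alpha h(y/y_\alpha)\in A_\alpha$, the function field of $Y$ is $K$.

We claim that the scheme-theoretic intersection of $Y$ with the zero section is $D$. Indeed, \eqref{eq:relation} becomes
$$F_i(y/y_\alpha)=u_\alpha\,G_i(y/y_\alpha,u)\in u_\alpha A_\alpha,$$
so there is a surjection
\begin{equation}\label{eq:surjection}
\C\big[D\cap\{x_\alpha\neq0\}\big]\longrightarrow A_\alpha/u_\alpha A_\alpha.
\end{equation}
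Let $J$ be the set of indices $j$ such that $D_j$ meets $\{x_\alpha\neq0\}$. For $j\in J$ we have $v_j(y_\alpha)=v_j(h(y))=0$, hence $A_\alpha\subseteq\OO_{v_j}$ and $v_j(u_\alpha)=1$. Taking residues gives a map $A_\alpha/u_\alpha A_\alpha\to\prod_{j\in J}\C(v_j)$, whose composition with \eqref{eq:surjection} is the natural inclusion. Therefore \eqref{eq:surjection} is an isomorphism, which proves the claim.

So the smooth variety $D$ is a Cartier divisor on $Y$, and consequently $Y$ is smooth along $D$. The local ring of $Y$ at the generic point of $D_j$ is a discrete valuation ring dominated by $\OO_{v_j}$, hence equal to it. To conclude, take a projective closure of $Y$ and a resolution which is an isomorphism over its smooth locus.
\end{proof}

\section{From rational curves to connecting families}\label{sec:criterion}

Let $f\colon X\to Z$ be a surjective morphism of projective manifolds with $\dim Z>0$. A \emph{horizontal family of rational curves} for $f$ is a morphism $g\colon S\times\PS^1\to X$, where $S$ is a variety, such that $f\circ g$ is dominant and generically finite. When $Z$ is a curve, this is just a rational multisection.

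\begin{lem}\label{lem:horizontal}
Assume that a very general fibre of $f$ meets a rational curve which is not contracted by $f$. Then $f$ has a horizontal family of rational curves.
\end{lem}

\begin{proof}
The scheme $\Hom(\PS^1,X)$ has countably many irreducible components. So there are a variety $S$ and a morphism $g\colon S\times\PS^1\to X$ such that $f\circ g$ is dominant and is not constant on the curves $\{s\}\times\PS^1$. At a general point $(s,t)$ the differential of $f\circ g$ is surjective and does not vanish along $\PS^1$. Now replace $S$ by a general subvariety of dimension $\dim Z-1$ through $s$.
\end{proof}

We record obstructions to being almost holomorphic in a way which does not refer to a particular model of $K$.

\begin{dfn}
A \emph{marked divisor} of $K$ is a pair $(v,D)$, where $v$ is a divisorial valuation of $K$ and $D$ is a model of $\C(v)$. A subfield $L\subseteq K$ is \emph{compatible} with $(v,D)$ if either $L\not\subseteq\OO_v$, or $L\subseteq\OO_v$ and $L_v$ is almost holomorphic on $D$.
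\end{dfn}

The next lemma is the only place where the dimension of the fibres matters.

\begin{lem}\label{lem:marked}
Let $f\colon X\to Z$ be a surjective morphism of projective manifolds with $0<\dim Z\leq\dim X-2$, which has a horizontal family of rational curves. Then there are infinitely many divisorial valuations $v$ of $\C(X)$ which belong to a marked divisor $(v,D)$ with which $\C(Z)$ is not compatible.
\end{lem}

\begin{proof}
Let $g\colon S\times\PS^1\to X$ be the horizontal family and let $V$ be the closure of its image. Set $L=\C(Z)$. We have finite field extensions
$$L\subseteq\C(V)\subseteq\C(S)(t),$$
and $V$ has codimension $c\geq2$ in $X$.

Blow up $X$ along $V$. The fibre over the generic point of $V$ is $\PS^{c-1}_{\C(V)}$. Let $\theta$ be a primitive element of $\C(S)(t)$ over $\C(V)$. The elements $\theta+\lambda$ with $\lambda\in\C$ define infinitely many closed points on a line in this fibre, all with residue field $\C(S)(t)$. The local ring of the blowup at such a point is regular of dimension $c$. Blowing up the point, we obtain a divisorial valuation $v$ with
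$$\C(v)=\C(S)(t,z_1,\dots,z_{c-1}).$$
Different points give different valuations. The centre of $v$ on $X$ is $V$, so $L\subseteq\OO_v$, and $\C(S)(t)$ is a finite extension of $L_v$.

Let $\overline S$ be a model of $\C(S)$, and set $D=\overline S\times\PS^c$, where $t,z_1,\dots,z_{c-1}$ are affine coordinates on $\PS^c$. The subfield $\C(S)(t)$ corresponds to the linear projection
$$\overline S\times\PS^c\dashrightarrow\overline S\times\PS^1.$$
This map is not almost holomorphic, because any two hyperplanes in $\PS^c$ meet when $c\geq2$. By Lemma \ref{lem:fields}(ii), the field $L_v$ is not almost holomorphic on $D$ either.
\end{proof}

The following result contains Theorem \ref{thm:D}.

\begin{thm}\label{thm:criterion}
Let $X$ be a projective manifold with a covering family $\sC$ and generic quotient $X\dashrightarrow W$. Assume that $\dim W\leq\dim X-2$. The following are equivalent:
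\begin{enumerate}
\item[(i)] some model of $X$ is $\sC$-chain connected;
\item[(ii)] two very general points of $X$ are joined by a chain of members of $\sC$ and of rational curves;
\item[(iii)] every subfield $\C\neq L\subseteq K^\sC$ is given by a morphism $f\colon X'\to Z$ from a model of $X$ which has a horizontal family of rational curves.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1.}
By Lemma \ref{lem:invariance}, (i) implies (ii). Assume (ii), and let $\C\neq L\subseteq K^\sC$ be given by a morphism $f\colon X'\to Z$ from a model $X'$. By Lemma \ref{lem:invariance}, condition (ii) holds on $X'$. Join a very general point of a very general fibre $F$ of $f$ to a very general point outside $F$. The first link of this chain which is not contained in $F$ meets $F$. It is a rational curve, since $f$ contracts all members of $\sC$. Hence (iii) follows from Lemma \ref{lem:horizontal}.

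\medskip

\emph{Step 2.}
From now on assume (iii). Let $\Sigma$ be a finite, possibly empty, set of marked divisors with pairwise distinct valuations. Consider the subfields of $K^\sC$ which are compatible with all elements of $\Sigma$. We claim that there is a largest such field $L(\Sigma)$, and that it is algebraically closed in $K^\sC$.

The field $\C$ is compatible with every marked divisor. Let $L$ and $L'$ be compatible with $(v,D)$. If $LL'\subseteq\OO_v$, then $L_v$ and $L'_v$ are almost holomorphic on $D$, and so is $(LL')_v=L_vL'_v$ by Lemma \ref{lem:fields}(i). Thus $LL'$ is compatible with $(v,D)$. In the same way, Lemma \ref{lem:fields}(ii) shows that compatibility passes to algebraic extensions. The compositum of all the fields under consideration is finitely generated, so it is the compositum of finitely many of them. The claim follows.

\medskip

\emph{Step 3.}
Choose $\Sigma$ so that the transcendence degree of $L(\Sigma)$ is minimal. We show that $L(\Sigma)=\C$.

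Otherwise, by (iii) and Lemma \ref{lem:marked}, there is a marked divisor $(v,D)$ such that $v$ does not occur in $\Sigma$ and $L(\Sigma)$ is not compatible with $(v,D)$. For $\Sigma'=\Sigma\cup\{(v,D)\}$ we then have $L(\Sigma')\subsetneq L(\Sigma)$. Since $L(\Sigma')$ is algebraically closed in $K^\sC$, its transcendence degree is smaller than that of $L(\Sigma)$, a contradiction.

\medskip

\emph{Step 4.}
By Theorem \ref{thm:extension} there is a model $X'$ of $X$ such that, for every $(v,D)\in\Sigma$, the centre of $v$ on $X'$ is $D$. Let $L\subseteq K^\sC$ be almost holomorphic on $X'$. By Lemma \ref{lem:fields}(iii) it is compatible with all elements of $\Sigma$, hence $L\subseteq L(\Sigma)=\C$. By Lemma \ref{lem:criterion}, the manifold $X'$ is $\sC$-chain connected.
\end{proof}

We will mostly apply the theorem in the following form.

\begin{cor}\label{cor:divisor}
Let $X$, $\sC$ and $W$ be as in Theorem \ref{thm:criterion}. Assume that there is a divisorial valuation $v$ with $K^\sC\subseteq\OO_v$ such that $\C(v)$ is the function field of a rationally connected manifold. Then some model of $X$ is $\sC$-chain connected.
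\end{cor}

\begin{proof}
Given $\C\neq L\subseteq K^\sC$, choose a model $X'$ on which $L$ is given by a morphism $f\colon X'\to Z$ and on which the centre of $v$ is a divisor $D$. Then $f(D)=Z$. Two general points of $D$ lie in different fibres of $f$ and are joined by a rational curve. So condition (iii) holds by Lemma \ref{lem:horizontal}.
\end{proof}

\section{Torically chain connected manifolds}\label{sec:structure}

In this section we prove Theorem \ref{thm:A} and the first part of Theorem \ref{thm:C}. We begin with the base of the generic quotient.

\begin{lem}\label{lem:base}
If a projective manifold $X$ is $\sC$-chain connected, then the base $W$ of the generic quotient of $\sC$ is rationally connected.
\end{lem}

\begin{proof}
Let $X'$ be a model on which the generic quotient is a morphism $\varphi\colon X'\to W$. By Lemma \ref{lem:invariance}, two very general points of $X'$ are joined by a chain of members and rational curves, and $\varphi$ contracts all members. So $W$ is rationally chain connected. Being smooth, it is rationally connected by \cite[2.1]{KMM92}.
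\end{proof}

\begin{lem}\label{lem:elliptic}
Let $X$ be a projective manifold which is not uniruled, and let $\sC$ be a covering family of abelian type with generic quotient $\varphi\colon X\dashrightarrow W$. If $\dim W=\dim X-1$, then $\varphi$ is almost holomorphic.
\end{lem}

\begin{proof}
Choose a morphism of models $\pi\colon X'\to X$ such that $\varphi\circ\pi$ is a morphism. A general fibre $C$ of $\varphi\circ\pi$ is a smooth irreducible curve, hence a general member of $\sC$, so it is elliptic. Write $K_{X'}=\pi^*K_X+R$, where $R$ is effective with support $\Exc(\pi)$. The divisor $K_X$ is pseudoeffective by \cite[Corollary 0.3]{BDPP13}. Therefore both terms on the right of
$$0=K_{X'}\cdot C=\pi^*K_X\cdot C+R\cdot C$$
are nonnegative, and $C$ is disjoint from $\Exc(\pi)$.
\end{proof}

\begin{nt}\label{nt:graph}
Let $\sC=(C_t)_{t\in T}$ be a covering family of abelian type. Resolving its graph and shrinking the base, we obtain a smooth dense open subset $T^\circ\subseteq T$, a smooth projective morphism $q\colon Y\to T^\circ$ and a dominant morphism $p\colon Y\to X$ with the following properties. Each fibre $Y_t$ of $q$ maps birationally onto $C_t$, its Albanese map $Y_t\to A_t$ is birational, and $p$ is smooth at a general point of $Y_t$.
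\end{nt}

\begin{lem}\label{lem:tensors}
Let $\sC$ be a covering family of abelian type on a projective manifold $X$, and let $\sL\subseteq(\Omega^1_X)^{\otimes m}$ be an invertible subsheaf. Then the quotient of any two nonzero sections of $\sL$ lies in $K^\sC$.
\end{lem}

\begin{proof}
For general $t\in T^\circ$, the two sections do not vanish identically on $Y_t$, and $p^*\sL|_{Y_t}$ is a subsheaf of $(\Omega^1_Y|_{Y_t})^{\otimes m}$. The bundle $\Omega^1_Y|_{Y_t}$ is an extension of $\Omega^1_{Y_t}$ by a trivial bundle. So its $m$-th tensor power has a filtration whose graded pieces are tensor powers of $\Omega^1_{Y_t}$, and $p^*\sL|_{Y_t}$ injects into $(\Omega^1_{Y_t})^{\otimes a}$ for some $a\geq0$. Global sections of this sheaf come from translation invariant tensors on $A_t$. Two such tensors which are proportional at the generic point differ by a constant factor.
\end{proof}

Next we turn to the fibres of the generic quotient.

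\begin{pro}\label{pro:fibres}
Let $X$ be a projective manifold which is not uniruled, and let $\sC$ be a covering family of abelian type whose generic quotient $\varphi\colon X\to W$ is a morphism. Then a very general fibre $F$ of $\varphi$ is birational to a terminal variety with torsion canonical class.
\end{pro}

\begin{proof}
Let $H$ be any ample divisor on $F$. We will show that $h^0(F,mK_F+H)$ is bounded for $m\geq0$. Since $K_F=K_X|_F$ is pseudoeffective, this means that $K_F$ has numerical dimension $0$ in the sense of \cite{Nak04}. Such a manifold has a minimal model with torsion canonical class by \cite{Nak04,Dru11}, see also \cite{Gon11}.

\medskip

\emph{Step 1.}
We use Notation \ref{nt:graph}. Let $Y^\circ\subseteq Y$ be the open set where $p$ is smooth and where $q^*q_*\Omega^1_{Y/T^\circ}\to\Omega^1_{Y/T^\circ}$ is surjective. The map $Y_t\to A_t$ is a local isomorphism at the points of $Y_t^\circ=Y^\circ\cap Y_t$. As $\varphi\circ p$ factors through $q$, the smooth variety $Y_F=p^{-1}(F)$ is the preimage under $q$ of a smooth subvariety of $T^\circ$.

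Let $Y_t\subseteq Y_F$ and let $y,y'\in Y_t^\circ$. We claim that there is a constant $c$ such that
\begin{equation}\label{eq:mult}
\mult_{p(y')}\Delta\geq\mult_{p(y)}\Delta-c
\end{equation}
for all $m\geq0$ and all $\Delta\in|mK_F+H|$.

The map $Y_t\to A_t$ is an isomorphism outside a subset of codimension at least $2$ in $A_t$. So there is a smooth irreducible projective curve $\Gamma\subseteq Y_t$ through $y$ and $y'$ which avoids the exceptional locus: take a complete intersection in $A_t$, or $\Gamma=Y_t$ if $\dim Y_t=1$. Let $\gamma\colon\Gamma\to F$ be the restriction of $p$. The bundle $\Omega^1_{Y_F}|_\Gamma$ is an extension of trivial bundles, and it contains $\gamma^*\Omega_F^1$ as a subsheaf because $Y_F\to F$ is smooth at $y$. Hence every invertible subsheaf of a tensor power of $\gamma^*\Omega^1_F$ has degree at most $0$.

Let $a$ be the minimum of $\mult_{\gamma(z)}\Delta$ over $z\in\Gamma$. The partial derivatives of order $a$ of local equations of $\Delta$ define a nonzero section of
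$$\gamma^*\big(\Sym^a\Omega^1_F\otimes\OO_F(mK_F+H)\big),$$
which vanishes at $y$ to order at least $\mult_{p(y)}\Delta-a$. The sheaf $\Sym^a\Omega^1_F\otimes\OO_F(mK_F)$ is a direct summand of a tensor power of $\Omega^1_F$. Therefore
$$\mult_{p(y)}\Delta-a\leq\deg\gamma^*H.$$
Since $\mult_{p(y')}\Delta\geq a$, we obtain \eqref{eq:mult} with $c=\deg\gamma^*H$.

\medskip

\emph{Step 2.}
Fix a general point $x\in F$. By Proposition \ref{pro:quotients}(ii) and \eqref{eq:mult}, for each general $x'\in F$ there is an integer $c(x')$, independent of $m$ and $\Delta$, such that
$$\mult_{x'}\Delta\geq\mult_x\Delta-c(x').$$
As $\C$ is uncountable, there is an integer $c_0$ such that the points $x'$ with $c(x')\leq c_0$ are Zariski dense in $F$. The divisor $\Delta$ cannot contain all of them, so $\mult_x\Delta\leq c_0$. Thus a section of $mK_F+H$ is determined by its $c_0$-jet at $x$, which gives the required bound.
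\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\sC$ be a family of abelian type for which $X$ is chain connected, and let $X'$ be a model on which its generic quotient is a morphism $\varphi\colon X'\to W$. Then $W$ is rationally connected by Lemma \ref{lem:base}, and $\dim W\leq n-1$. If $\dim W=n-1$, then $K^\sC\neq\C$ is almost holomorphic on $X$ by Lemma \ref{lem:elliptic}, which contradicts Lemma \ref{lem:criterion}. This shows (i). Part (ii) is Proposition \ref{pro:fibres}, and (iii) is Lemma \ref{lem:tensors} for the powers of the canonical bundle.
\end{proof}

The first assertion of Theorem \ref{thm:C} follows in the same way. By Lemma \ref{lem:tensors} the image in question is dominated by $W$, which is rationally connected by Lemma \ref{lem:base}. Neither lemma assumes that $X$ is not uniruled.

The expectation of \cite{LP18} does hold when chain connectedness is required on all models.

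\begin{cor}\label{cor:allmodels}
Let $X$ be a projective manifold with a covering family $\sC$ of abelian type. Then all models of $X$ are $\sC$-chain connected if and only if $K^\sC=\C$. In that case $\kappa(X,\sL)\leq0$ for every invertible subsheaf $\sL\subseteq(\Omega^1_X)^{\otimes m}$, and $X$ is uniruled or birational to a terminal variety with torsion canonical class.
\end{cor}

\begin{proof}
The field $K^\sC$ is almost holomorphic on any model on which the generic quotient is a morphism. So the equivalence follows from Lemma \ref{lem:criterion}. For the remaining assertions apply Lemma \ref{lem:tensors} and Proposition \ref{pro:fibres}.
\end{proof}

\section{Examples of positive Kodaira dimension}\label{sec:examples}

We start with a threefold.

\begin{exa}
Let $X\subseteq\PS^1\times\PS^3$ be a general hypersurface of bidegree $(3,4)$ containing a curve $\PS^1\times\{x\}$. It is smooth, the projection $f\colon X\to\PS^1$ is a K3 fibration with a section, and $K_X\sim f^*\OO_{\PS^1}(1)$. In particular, $\kappa(X)=1$.

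Every projective K3 surface is covered by singular elliptic curves of positive self-intersection, see \cite[Remark 5.1]{LP18}. By the countability of the components of the Chow variety, $X$ has a covering family $\sC$ whose general member is such a curve in a fibre of $f$. Two general members in the same fibre meet, so by Lemma \ref{lem:elliptic} the base of the generic quotient is not a surface. Hence the generic quotient is $f$. The section gives condition (iii) of Theorem \ref{thm:criterion}, and so some model of $X$ is elliptically chain connected.
\end{exa}

For the general case we use the following quotients.

\begin{nt}\label{nt:quotient}
Let $W$ be a projective manifold, let $E$ be an elliptic curve and let $m\geq1$. Choose a very ample divisor $A$ on $W$ such that $K_W+A$ is ample, and let $\widetilde W\to W$ be the double cover branched along a smooth member of $|2A|$. If $W$ is a point, let $\widetilde W$ consist of two points.

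Let $G\subseteq\mathrm{GL}_m(\Z)$ be the group of signed permutation matrices, and set $G_0=G\cap\mathrm{SL}_m(\Z)$. The group $G$ acts naturally on $E^m$, and it acts on $\widetilde W$ through $G/G_0$ by the covering involution. We set
$$Q_m(W)=(E^m\times\widetilde W)/G.$$
The projection $\psi\colon Q_m(W)\to W$ is a fibration with general fibre $E^m/G_0$.
\end{nt}

\begin{lem}\label{lem:canonical}
The canonical model of any projective manifold birational to $Q_m(W)$ is $W$, and $\psi$ is its Iitaka fibration.
\end{lem}

\begin{proof}
Suppose that $g\in G$ fixes a point of $E^m\times\widetilde W$. Then $g$ acts with determinant $\det g=\pm1$ on the tangent space of each of the two factors, hence with determinant $1$ on their sum. So the quotient map is \'etale in codimension $1$, and $Q=Q_m(W)$ has Gorenstein quotient singularities. These are canonical by \cite[Proposition 5.20]{KM98}. The canonical class of $E^m\times\widetilde W$ is the pullback of $K_W+A$, so $K_Q\sim_\Q\psi^*(K_W+A)$. Since $K_W+A$ is ample, the lemma follows.
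\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Set $m=n-\dim W\geq2$, and let $X_0$ be a resolution of $Q_m(W)$. For general $a\in E^{m-1}$ and $w\in\widetilde W$, the curve $E\times\{a\}\times\{w\}$ has trivial stabiliser in $G$, so it maps birationally onto its image. These images define a covering family $\sC$ of elliptic curves on $X_0$.

An element of $K^\sC$ is a $G$-invariant rational function on $E^m\times\widetilde W$ which does not depend on the first factor of $E^m$. The group $G_0$ acts trivially on $\widetilde W$ and permutes the factors of $E^m$ transitively, so the function does not depend on any of them. Hence $K^\sC=\C(W)$. If $W$ is a point, then $X=X_0$ is $\sC$-chain connected by Lemma \ref{lem:criterion}, and we conclude by Lemma \ref{lem:canonical}.

Assume that $\dim W>0$. Blow up $\{0\}\times\widetilde W$ in $E^m\times\widetilde W$ and take the quotient by $G$. The image of the exceptional divisor is the prime divisor
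$$(\PS^{m-1}\times\widetilde W)/G.$$
It maps onto $W$ with unirational general fibre $\PS^{m-1}/G_0$, so it is rationally connected by \cite[Corollary 1.3]{GHS03}. By Corollary \ref{cor:divisor}, some model $X$ of $X_0$ is $\sC$-chain connected. Its canonical model is $W$ by Lemma \ref{lem:canonical}.

Finally, let $\sC'$ be any covering family of abelian type on $X_0$. By Lemmas \ref{lem:canonical} and \ref{lem:tensors} we have $\C(W)\subseteq K^{\sC'}$. As $X_0\to W$ is a morphism, Lemma \ref{lem:criterion} shows that $X_0$ is not $\sC'$-chain connected. So $X_0$ is not torically chain connected.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:C}]
Let $2\leq p\leq n-1$ and $W=\PS^{p-1}$. Let $B$ be a resolution of $Q_1(W)$ which is an isomorphism over the smooth locus. Then $B\to W$ is an elliptic fibration, $\dim B=p$, and $\kappa(B)=p-1$ by Lemma \ref{lem:canonical}. The image of $\{0\}\times\widetilde W$ gives a divisor $P\subseteq B$ which maps birationally onto $W$. Set
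$$X_0=B\times\PS^{n-p}.$$

Fix a double cover $\wp\colon E\to\PS^1$. For general $w\in\widetilde W$ and a linear embedding $\lambda\colon\PS^1\to\PS^{n-p}$, consider the elliptic curve
$$E\longrightarrow X_0,\qquad z\longmapsto\big([z,w],\lambda(\wp(z))\big).$$
These curves form a covering family $\sC$, and they lie in the fibres of $X_0\to W$. Two general points of a general fibre $E\times\PS^{n-p}$ lie on a general member, so $K^\sC=\C(W)$. We have $\dim W\leq n-2$, and the rational divisor $P\times\PS^{n-p}$ dominates $W$. By Corollary \ref{cor:divisor}, some model $X$ of $X_0$ is elliptically chain connected.

Let $\sL\subseteq\Omega_X^p$ be the saturated subsheaf of rank $1$ which agrees at the generic point with the pullback of $\Omega_B^p$. It is reflexive, hence invertible. Sections of $mK_B$ pull back to sections of $\sL^{\otimes m}$, so $\kappa(X,\sL)\geq p-1$. The reverse inequality holds by Lemma \ref{lem:tensors}.
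\end{proof}

\section{Open problems}

Our constructions start from a given covering family and change the model; they do not produce new covering families. In particular, they leave open Lang's conjecture in the form \cite[Conjecture 7.5]{LP18}, as well as \cite[Problem 7.7]{LP18}. Theorem \ref{thm:D} suggests a birational version of the latter.

\begin{prb}
Is there a Calabi-Yau threefold none of whose models is elliptically chain connected?
\end{prb}

The proof of Theorem \ref{thm:E} relies on rational functions, whereas chain connectedness makes sense for all compact K\"ahler manifolds.

\begin{prb}
Do Theorems \ref{thm:D} and \ref{thm:E} hold for compact K\"ahler manifolds and their K\"ahler bimeromorphic models?
\end{prb}

\end{document}
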